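\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathbb O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\hW}{\widehat W}
\newcommand{\hS}{\widehat S}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\mathsf v}
\newcommand{\Hom}{\operatorname{Hom}}
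\newcommand{\End}{\operatorname{End}}
\newcommand{\bHom}{\overline{\Hom}}
\newcommand{\bEnd}{\overline{\End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}

\title[$C_2$-cofinite principal $W$-algebras]{Zhu algebras and module categories of $C_2$-cofinite principal $W$-algebras of simply-laced type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\W$ be a $C_2$-cofinite simple principal $W$-algebra of type $A$, $D$ or $E$ at shifted level $p/q$, where $0<p<q$. We describe the Zhu algebra of $\W$ and its whole abelian category of modules in terms of singular Soergel bimodules, and we compute the Cartan matrix. The largest Jordan block of $L(0)$ on the projective cover of the simple module with parameter $\xi$ has size $1+N_p(\xi)-N_q(\xi)$, where $N_m(\xi)$ counts the positive roots whose value on $\xi$ is divisible by $m$. Every size occurs. For the subregular levels in types $D$ and $E$ the Zhu algebra is $\CC^a\times(\CC[\varepsilon]/(\varepsilon^2))^b$ with explicit $a$ and $b$, and the non-semisimple blocks are zigzag algebras of the affine Dynkin diagram. The case $(D_4,4/7)$, where $a=16$ and $b=1$, is the example of Adamovi\'c and Vukorepa.
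\end{abstract}

\maketitle

\section{Introduction}

McRae has shown that the modules of a simple, self-contragredient, $C_2$-cofinite vertex operator algebra of CFT type form a modular tensor category, which need not be semisimple \cite{Mc}. Few non-semisimple examples are understood in detail. Even the Zhu algebra is hard to compute; for the triplet algebras and the symplectic fermions see \cite{AM,Abe}.

Principal $W$-algebras in the minimal series are rational \cite{A3}. Xie and Yan predicted further $C_2$-cofinite ones at non-admissible levels \cite{XY}, and Xie made predictions about their modules \cite{Xie}. Adamovi\'c and Vukorepa \cite{AV} settled one case. They proved that $\W_{-38/7}(D_4,f_{\rm reg})$ is $C_2$-cofinite, that its Zhu algebra is $\CC^{16}\times\CC[\varepsilon]/(\varepsilon^2)$, and that $L(0)$ has a Jordan block of size two on one of its modules. They also computed its $C_2$-algebra. Many more $C_2$-cofinite $W$-algebras come from the classification of quasi-lisse affine vertex algebras by Adamovi\'c, Dai and Sun \cite{ADS}. Logarithmic modules for a family of minimal $W$-algebras are constructed in \cite{Log}.

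Here we treat all simply-laced types together. Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$, with rank $r$, roots $\Phi$, Weyl group $W$ and Coxeter number $h^\vee$. Let $k+h^\vee=p/q$ with coprime positive integers $p\ne q$. By Feigin--Frenkel duality we may assume $p<q$. We write
\[
 \W^k=\W^k(\g,f_{\rm reg}),\qquad \W=\W_k(\g,f_{\rm reg})
\]
for the universal principal $W$-algebra and its simple quotient. Let $\Rep\W$ be the category of grading-restricted generalized $\W$-modules. Let $\OO(p)$ be the dense orbit in $\{e\in\g:(\ad e)^{2p}=0\}$. It follows quickly from \cite{ADS,ACK} that $\W$ is $C_2$-cofinite if and only if $\OO(p)$ is distinguished (Proposition~\ref{prop:lisse}).

The simple $\W^k$-modules $\bL(\xi)$ are indexed by $\xi\in\h/W$. We normalize $\xi$ so that the lowest conformal weight is $\bigl((\xi|\xi)-(q-p)^2(\rho|\rho)\bigr)/2pq$. Then $\W=\bL((q-p)\rho)$. Put
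\[
 \Phi_m(\xi)=\{\alpha\in\Phi:(\xi|\alpha)\in m\ZZ\},\qquad N_m(\xi)=\tfrac12|\Phi_m(\xi)|.
\]

\subsection*{Main results}

Each $\xi$ lies in a linkage class (Section~\ref{sec:link}). The class determines the affine Weyl group $\hW$ of $\Phi_1(\xi)$ and two finite parabolic subgroups $W_J$ and $W_I$, of types $\Phi_p(\xi)$ and $\Phi_q(\xi)$. Its simple modules $\bL_w$ are indexed by the longest representatives $w$ of $W_I\backslash\hW/W_J$. Let $w_J$ be the longest element of $W_J$ and $\Gamma$ its left cell. Let ${}^I\Gamma$ be the set of $w\in\Gamma$ which are longest in $W_Iw$. We call the class \emph{extremal} if the nilpotent element attached by Lusztig to the two-sided cell of $w_J$ lies in $\OO(p)$.

In Section~\ref{sec:hecke} we define graded algebras $\mathsf E^{I,J}$ and $\mathsf S_w$. They are endomorphism algebras of singular Soergel bimodules modulo the other cells, and depend only on $(\hW,I,J,w)$. We write $h_{u,v,w}\in\ZZ[\vv^{\pm1}]$ for the structure constants of the Kazhdan--Lusztig basis, and $\pi_I=\sum_{u\in W_I}\vv^{2\ell(u)-\ell(w_I)}$.

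\begin{theorem}\label{thm:main}
Assume that $\W$ is $C_2$-cofinite.
\begin{enumerate}
\item $\bL_w$ is a $\W$-module if and only if its class is extremal and $w\in{}^I\Gamma$. A grading-restricted generalized $\W^k$-module of finite length is a $\W$-module as soon as its composition factors are.
\item $\Rep\W$ is the direct sum, over the extremal classes modulo $W$, of the categories of finite-dimensional $\mathsf E^{I,J}$-modules. The graded Cartan matrix of $\mathsf E^{I,J}$ is
\[
 \bigl(\vv^{d}\,h_{v^{-1},w,w_J}/\pi_I\bigr)_{v,w\in{}^I\Gamma},\qquad d=N_p(\xi)-N_q(\xi).
\]
\item The largest Jordan block of $L(0)$ on the projective cover of a simple $\W$-module $\bL(\xi)$ has size exactly $1+N_p(\xi)-N_q(\xi)$.
\item The Zhu algebra is
\[
 A(\W)\cong\prod_{\bL_w=\bL(\xi)}(\mathsf S_w)^{W_\xi},
\]
where the product runs over the simple $\W$-modules and $W_\xi$ is the stabilizer of $\xi$. Each $\mathsf S_w$ is a graded quotient of the coinvariant algebra of the Weyl group of $\Phi_p(\xi)$, and it is the whole coinvariant algebra when $w=w_J$.
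\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:jordan}
Assume that $\W$ is $C_2$-cofinite and $q\ge h^\vee$. Let $m_1,\dots,m_r$ be the exponents of $\g$. The largest Jordan block of $L(0)$ on any $\W$-module has size
\[
 1+\sum_{i=1}^r\lfloor m_i/p\rfloor ,
\]
and this size is attained on a lowest generalized $L(0)$-eigenspace.
\end{corollary}

For $\g=D_{2n}$ and $(p,q)=(2n,4n-1)$ the size is $n$, and $A(\W)$ has a factor $(\CC[\varepsilon]/(\varepsilon^2))^{\otimes(n-1)}$. The algebra of \cite{AV} is the case $n=2$. For $\g=E_8$ and $p=6$ the size is $17$.

Let $a_0,\dots,a_r$ be the marks of the affine Dynkin diagram. Let $n_j(m)$ be the number of solutions of $\sum a_is_i=m$ in integers $s_i\ge0$, exactly $j$ of which vanish. Let $f$ be the index of the root lattice in the weight lattice.

\begin{corollary}\label{cor:subreg}
Let $\g$ be of type $D$ or $E$ and let $h^\vee-\max_ia_i\le p<h^\vee$. Put $b_j=n_1(p)n_j(q)/f$. Then
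\[
 A(\W)\cong\CC^{\,rb_0+b_1}\times\bigl(\CC[\varepsilon]/(\varepsilon^2)\bigr)^{b_0}.
\]
The category $\Rep\W$ consists of $b_1$ simple projective modules and $b_0$ blocks, each equivalent to the modules over the zigzag algebra of the affine Dynkin diagram of $\g$.
\end{corollary}

For $D_4$ and $p=4$ one has $b_0=(q-1)(q-3)^2(q-5)/192$ and $b_1=(q-1)(q-3)^2/8$. At $q=7$ this recovers the Zhu algebra in \cite{AV}. It also shows that twelve of the seventeen simple modules are projective, and that the five with lowest weights $0,-1,-1,-1,-2$ form a zigzag block of type $\widetilde D_4$.

We do not determine the $C_2$-algebra, and we do not treat the non-simply-laced types. Outside the cases above we have a presentation of $\mathsf S_w$, but no closed formula for its dimension. The proofs use results from the preprints \cite{ACK,ADS,Mc,SYZ1}.

\subsection*{Outline of the proof}

In Section~\ref{sec:coset} we use the coset realization, as in \cite{AV}, to pass from $\W$ to $L_k(\g)$. In Section~\ref{sec:growth} we compare the growth of a simple module with its cell and with its annihilator. The second comparison is modelled on Joseph's argument for Gelfand--Kirillov dimension. Section~\ref{sec:affine} deduces that the $L_k(\g)$-modules are cut out by cells and are closed under extensions. A description of the simple modules by cells was conjectured in \cite{SYZ2}; see \cite{Jin} for $L_{-1}(D_n)$. These three sections are preparatory.

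In Section~\ref{sec:proj} we construct the projective $\W$-modules. A trace computation, which imitates the Hopf link in a ribbon category, shows that the unit object of a finite cell has only scalar endomorphisms. In Section~\ref{sec:log} we apply McRae's theorem to an auxiliary $W$-algebra to remove all other morphisms from the unit. The relative hard Lefschetz theorem then gives the Jordan blocks. Section~\ref{sec:zhu} computes the Zhu algebra.

Quotients of Soergel bimodules by cells go back to the cell $2$-representations of \cite{MM}. Zigzag algebras arise from the subregular cell in \cite{KM} and, for quantum groups, in \cite{OU}.

\section{Preliminaries}

The form $(\cdot|\cdot)$ gives roots squared length two and identifies $\h$ with $\h^*$. Put $S=\CC[\h]$, graded with linear forms in degree two. Let $\hS$ be its completion at $0$, with maximal ideal $\m$. Let $Z=A(\W^k)$ be the center of $U(\g)$. Let $\N$ be the maximal ideal of $V^k=V^k(\g)$, and put $L_k=V^k/\N$.

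\subsection{Cells}

Let $\Psi\subset\Phi$ be a root subsystem, $E=\mathbb R\Psi$, and $\g_\Psi\subset\g$ the corresponding semisimple subalgebra. The group $\hW=W(\Psi)\ltimes\ZZ\Psi$ acts on $E$. It is a Coxeter group once an open alcove $\A$ is chosen. Its Hecke algebra has a standard basis $T_w$ and a Kazhdan--Lusztig basis $C_w$, with $C_s=T_s+\vv$ and $C_uC_v=\sum h_{u,v,w}C_w$. The $h_{u,v,w}$ have nonnegative coefficients. We also write $C_w$ for the image in $\CC[\hW]$ at $\vv=1$.

Write $v\preceq_Lw$ if $C_w$ occurs in some $C_uC_v$, and $\preceq$ for the two-sided analogue. We freely use Lusztig's $a$-function, the asymptotic ring $\mathcal J=\bigoplus_c\mathcal J_c$ with basis $t_w$, and the homomorphism $\phi$ from the Hecke algebra to $\mathcal J[\vv^{\pm1}]$ \cite{Lu}. We need the following facts.

\begin{itemize}
\item[(C1)] Two-sided cells $c$ correspond to nilpotent orbits of $\g_\Psi$. We write $e_c$ or $e_w$ for a representative. The value $a(c)$ is the dimension of the Springer fibre of $e_c$, and $c$ is finite if and only if $e_c$ is distinguished \cite[IV]{Lu}. If $v\preceq w$, then $e_w$ lies in the orbit closure of $e_v$ \cite{Be}. The orbit of $e_{w_J}$ is obtained from the sign character of $W_J$ by $j$-induction and the Springer correspondence; see \cite[Lemma~4.2.3]{SYZ1}.
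\item[(C2)] A simple $\CC[\hW]$-module $\sigma$ has a cell $c(\sigma)$. Some $C_v$ with $v\in c(\sigma)$ acts nontrivially, and $C_v\sigma\ne0$ implies $v\preceq c(\sigma)$. Let $s$ be a weight of $\ZZ\Psi$ on $\sigma$, viewed in the adjoint torus. Under the Weyl group of the centralizer $\g_\Psi^s$, the weight space is a sum of Springer representations attached to conjugates of $e_{c(\sigma)}$ in $\g_\Psi^s$. Here the zero orbit corresponds to the trivial representation. See \cite[III, IV]{Lu} and \cite{Ka}.
\item[(C3)] For a simple $\mathcal J_c$-module $Y$, the module $\phi^*Y$ has the character of a Kazhdan--Lusztig standard module attached to $e_c$ and to a semisimple $s$ centralizing a triple $(e_c,h,f)$ \cite[IV]{Lu}, \cite{KL,Re}. Thus the weights of the Bernstein elements are conjugate to $s\vv^h$. If $e_c$ is even, the trace of $T_w$ lies in $\vv^{\ell(w)}\CC[\vv^{\pm2}]$. On $\phi^*Y$, the coefficient of $\vv^{-a(c)}$ in $T_w$ is $t_w$. Every $\sigma$ with $c(\sigma)=c$ is a constituent of some such $\phi^*Y$ at $\vv=1$.
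\end{itemize}

For a nilpotent $e$ put $n(e)=|h/2|^2$, and write $n(w)=n(e_w)$ and $n(c)=n(e_c)$. Suppose that $\eta\in E$ and $e\in\bigoplus_{(\eta|\alpha)\ge1}\g_\alpha$. Then $|\eta|^2\ge n(e)$, with equality only if $\eta$ is conjugate to $h/2$ \cite{Ke,GS}. In particular, $n$ is strictly increasing along the closure order.

Call $\eta\in E$ a \emph{frequency} of $\sigma$ if $\sigma$ contains a vector $b\ne0$ which is fixed by the stabilizer of $\eta$ in $W(\Psi)$ and on which each $\gamma\in\ZZ\Psi$ acts by $e^{2\pi i(\eta|\gamma)}$.

\begin{lemma}\label{lem:freq}
\textup{(a)} Every frequency $\eta$ of $\sigma$ satisfies $|\eta|^2\ge n(c(\sigma))$.

\textup{(b)} For each cell $c$ there is a $\sigma$ with $c(\sigma)=c$ and frequency $h/2$. For $v\in c$, the norm of $C_v$ on this $\sigma$ is bounded by a polynomial in $\ell(v)$.
\end{lemma}

\begin{proof}
Put $s=e^{2\pi i\eta}$. Suppose that a Springer representation for $\g_\Psi^s$ has a nonzero vector fixed by the stabilizer of $\eta$. By \cite{BoM}, its orbit meets the nilradical of the parabolic of $\g_\Psi^s$ defined by $\eta$. This gives (a). Conversely, the representation attached to the Richardson orbit has such a vector. For $\eta=h/2$ the element $e_c$ is Richardson in $\g_\Psi^s$, so $\sigma$ exists by (C2).

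Let $\sigma$ be a constituent of $\phi^*Y$ at $\vv=1$. For $|\vv|=1$ the Bernstein elements $\theta_\gamma$ have eigenvalues of modulus one on $\phi^*Y$. They therefore grow polynomially in $\gamma$, uniformly in $\vv$. Each $T_v$ is a product of one $\theta_\gamma$ and at most $|\Psi|$ generators or their inverses. By Cauchy's estimate, the norm of $t_v$ on $Y$ is polynomially bounded. Finally, on $Y$ we have $\phi(C_v)=t_v\phi(C_{d})$, where $d$ is the Duflo involution in the left cell of $v$. There are only finitely many $d$.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $v,v'$ lie in a finite two-sided cell. If they are in the same left cell and in the same right cell, then $\ell(v)\equiv\ell(v')\pmod2$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the left cell and $a=a(v)$. The elements $t_z$ with $z\in\Gamma\cap\Gamma^{-1}$ span a corner of $\mathcal J_c$. Its Frobenius--Perron character is positive on each $t_z$, and is the restriction of the trace on a simple $\mathcal J_c$-module. Distinguished elements are even, so (C3) gives $\ell(z)\equiv a$. Some such $t_z$ occurs in $t_{v^{-1}}t_{v'}\neq0$. Then $h_{v^{-1},v',z}$ has degree $a$, and hence $\ell(v)+\ell(v')+\ell(z)\equiv a$.
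\end{proof}

\subsection{Linkage classes}\label{sec:link}

In this subsection $p$ and $q$ are any coprime positive integers. Let $M(\xi)$ and $L(\xi)$ be the Verma module and the simple $\widehat\g$-module of level $k$ with highest weight $\xi/q-\rho$. Take $\Psi=\Phi_1(\xi)$, and write $\xi=\xi^\perp+\xi_E$ with $\xi_E\in E$ and $\xi^\perp$ orthogonal to $E$. Choose integers with $iq-jp=1$, and put $x'=i\xi_E/p$ and $y=j\xi_E/q$. Then $\xi_E=pq(x'-y)$.

Let $\beta=\alpha+m$ run over the affine roots of $\Psi$, viewed as functions on $E$. The integral real roots of $\widehat\g$ are the $\alpha+q\beta(y)\delta$. They pair with the shifted highest weight to give $p\beta(x')$. Hence the integral Weyl group is $\hW$, for an alcove with $y\in\overline\A$. Let $x\in\overline\A$ be conjugate to $x'$. The \emph{linkage class} of $\xi$ consists of the points
\[
 \xi_u=\xi^\perp+pq(ux-y),\qquad u\in\hW .
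\]
Let $W_J$ and $W_I$ be the stabilizers of $x$ and $y$. Then
\begin{equation}\label{eq:lengths}
 \ell(w_J)=N_p(\xi),\qquad \ell(w_I)=N_q(\xi).
\end{equation}
The group $W_I$ is the finite integral Weyl group of $\xi/q$. So $\xi_u$ and $\xi_{u'}$ are $W$-conjugate if and only if $W_IuW_J=W_Iu'W_J$.

For $w$ longest in $wW_J$ put $L_w=L(\xi_w)$. Define integers $f_w(u)$ by $u=\sum_wf_w(u)C_w$. Expanding a product of factors $s=C_s-1$ gives $|f_w(u)|\le3^{\ell(u)}$. By \cite{KT},
\begin{equation}\label{eq:KT}
 \ch L_w=\sum_{u\in\hW}f_w(u)\ch M(\xi_u).
\end{equation}
For the class of $L_k$ we may translate so that $y=0$ and $x'=\rho/p$. This class is extremal by \cite[Theorem~4.2.1]{SYZ1}.

Let $\widetilde{\mathcal O}$ be the category of smooth level $k$ modules having a finite filtration by objects of $\mathcal O$. Let $H$ be the ``$-$'' reduction functor. By \cite[Section~7]{A1} it has the following properties.
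\begin{itemize}
\item It is exact on $\widetilde{\mathcal O}$, and on lowest conformal-weight spaces it is the finite Whittaker functor.
\item It sends $M(\xi)$ and its dual to the Verma module $\bM(\xi)$ of $\W^k$ and its dual $\bM(\xi)^*$.
\item $H(L(\xi))=\bL(\xi)$ if $\xi/q$ is antidominant, and $H(L(\xi))=0$ otherwise. Thus $\bL_w=H(L_w)$ is nonzero exactly when $w$ is also longest in $W_Iw$.
\item The nilpotent part of $L(0)$ on $H(M)$ is induced by that of the Sugawara operator on $M$.
\end{itemize}

\subsection{Singular Soergel bimodules}\label{sec:hecke}

Let $\Psi$ have rank $r$. We use the geometric form of singular Soergel bimodules \cite{So,Wi}. Let $\mathcal G$ be the loop group of the simply connected group with Lie algebra $\g_\Psi$, and let $\mathcal P_I$ denote its standard parahorics. The category ${}^I\Sc^J$ consists of sums of shifts of intersection complexes ${}^IB_w$ on $\mathcal P_I\backslash\mathcal G/\mathcal P_J$, with graded morphism spaces. Here $w$ is longest in its double coset. We omit the superscript $I$ when $I$ is empty.

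In a convolution over $\mathcal P_I$, the graded multiplicities are $h_{u,v,w}/\pi_I$. Convolutions with the objects labelled $u$ and $u^{-1}$ are biadjoint, up to shifts depending only on the two parahorics. The unit $\one_J\in{}^J\Sc^J$ has endomorphism ring $S^{W_J}$.

The central extension of $\mathcal G$ gives a class $\lambda_{y,x}$ of degree two on $\mathcal P_I\backslash\mathcal G/\mathcal P_J$. Its restriction to the fixed point $u$ is the linear form $ux-y$. Up to sign, it is a rational ample class on $\mathcal P_I\backslash\mathcal G$.

Deform highest weights to $\xi_u+\zeta$, where $\zeta$ is the coordinate of $\hS$. Let $\Delta_u$ be the deformed Verma module and $P_w$ the deformed projective cover of $L_w$. Then $P_w$ has a finite filtration in which $\Delta_u$ occurs $[M(\xi_u):L_w]$ times. By Fiebig \cite{F1,F2} and Braden--MacPherson \cite{BrM}, see also \cite{SVV},
\begin{equation}\label{eq:fiebig}
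 \Hom(P_v,P_w)\cong\hS\otimes_S\Hom(B_v,B_w).
\end{equation}
This is compatible with composition. A cohomology class corresponds to the central element which acts on $\Delta_u$ by the restriction of that class to $u$. Evaluating on the $\Delta_u$, we see that the topologically nilpotent part of $L(0)$ is
\begin{equation}\label{eq:L0}
 \lambda_{y,x}+(\zeta|\zeta)/2pq .
\end{equation}
Modulo $\m$, the algebra \eqref{eq:fiebig} is generated in degrees $0$ and $1$ \cite{BGS,SVV}. Morphisms of degree one change the parity of the length. Consequently:
\begin{equation}\label{eq:koszul}
 \parbox{.8\textwidth}{A non-simple quotient of $M(\xi_w)$ has a composition factor $L_v$ with $\ell(v)-\ell(w)$ odd.}
\end{equation}

Let $c$ be the two-sided cell of $w_J$. In all these categories, let $\bHom$ denote morphisms modulo those factoring through sums of shifts of objects labelled by elements $v\not\preceq c$. This ideal is stable under convolution, so the adjunctions descend. The objects of ${}^I\Sc^J$ which survive are labelled by ${}^I\Gamma$. Define
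\[
 \mathsf E^{I,J}=\bigoplus_{v,w\in{}^I\Gamma}\bHom({}^IB_v,{}^IB_w),\qquad
 \mathsf S_w=\bEnd(B_w)\big/(\text{maps through $B_v$, $v<w$}).
\]
The algebra $\mathsf S_w$ is a graded quotient of $S$. For $v,w\in{}^I\Gamma$, adjunction gives
\begin{equation}\label{eq:forget}
 \bHom(B_v,B_w)=S\otimes_{S^{W_I}}\bHom({}^IB_v,{}^IB_w).
\end{equation}

\section{The coset realization and the Zhu algebra}\label{sec:coset}

We relate $\W$ to $L_k$. Let $H_{\rm DS}$ be the usual Drinfeld--Sokolov functor, and recall that $p<q$.

\begin{proposition}\label{prop:DS}
$H_{\rm DS}(L_k)\cong\W$. In particular, $H$ sends $L_k$-modules to $\W$-modules.
\end{proposition}

\begin{proof}
Put $k'+h^\vee=p/(q-p)$. By \cite[Theorem~8.7]{ACL} and \cite[Section~4]{ACK}, we have $\W\cong(L_{k'}\otimes L_1)^{\g[t]}$. The proof of this in \cite[Proposition~4.1]{AV} uses only $k'+h^\vee>0$. By \eqref{eq:KT}, the characters of $L_k$ and $L_{k'}$ have the same expansion in Weyl modules.

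The functor $(-\otimes L_1)^{\g[t]}$ is exact on the Kazhdan--Lusztig category, because $V^{k'+1}$ is projective there. It sends $V^{k'}(\mu)$ to a module whose character is the graded multiplicity of the $\g$-module $V_\mu^*$ in $L_1$, shifted by the lowest conformal weight of $V^{k'}(\mu)$. For $\mu$ in the root lattice this is
\[
 z^{\frac q{2p}(\mu|\mu+2\rho)-(\mu|\rho)}\prod_{\alpha>0}\bigl(1-z^{(\mu+\rho|\alpha)}\bigr)\prod_{n\ge1}(1-z^n)^{-r}.
\]
The same series is the character of $H_{\rm DS}(V^k(\mu))$, and $H_{\rm DS}$ is exact as well \cite{A2}. Hence the quotient $H_{\rm DS}(L_k)$ of $\W^k$ has the character of $\W$.
\end{proof}

\begin{propos};
\end{proposition}
\end{document}
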